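# The complete prefix hierarchy of partially ordered connectives and Boolean dependence logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebbing, Hella, Lohmann and Virtema proved that four fragments of Boolean dependence logic form a strict chain, ∀-BD < RBD < BBD < BD, and described the first three by partially ordered connectives. We determine all inclusions between the classes obtained by nesting blocks of first-order quantifiers, partially ordered connectives and their duals. Only the syntactically evident inclusions hold, even on finite undirected graphs. It follows that each of the three gaps in the chain contains an infinite strict hierarchy. We also show that BBD cannot define connectivity of finite graphs, and that first-order logic with all partially ordered connectives does not contain least fixed-point logic.

## 1. Background and results

Vocabularies are relational and universes are nonempty. Graphs are simple and undirected, with adjacency written $\sim$.

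A *partially ordered connective* $D$ [BG, SV] has disjoint tuples of variables $\bar x_1,\dots,\bar x_l$, called its rows. It applies to a family of formulas $(\varphi_b)_{b\in\{0,1\}^l}$. The formula $D(\varphi_b)_b$ holds in $M$ if there are functions $g_i:M^{|\bar x_i|}\to\{0,1\}$ such that
$$M\models\varphi_{g_1(\bar a_1)\dots g_l(\bar a_l)}(\bar a_1,\dots,\bar a_l)\qquad\text{for all }\bar a_1,\dots,\bar a_l .$$
The *dual* of $D$ is $\widetilde D(\varphi_b)_b=\neg D(\neg\varphi_b)_b$. The connective with two rows of one variable each is $D_{1,1}$.

FO(POC) is first-order logic with all these connectives. We write its formulas in negation normal form, using duals. FO(POC⁺) is the fragment without duals. POC[FO] and POC[QF] consist of a single connective applied to first-order and to quantifier-free formulas, respectively. Boolean dependence logic BD and its fragments are recalled in Section 7.

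### 1.1 Previous results

The main theorem of [EHLV] is
$$\forall\text{-BD}\equiv\mathrm{POC[QF]}\;<\;\mathrm{RBD}\equiv\mathrm{POC[FO]}\;<\;\mathrm{BBD}\equiv\mathrm{FO(POC^+)}\;<\;\mathrm{BD}\equiv\mathrm{ESO}.\tag{1}$$
The last separation, and also $\mathrm{BD}\not\le\mathrm{FO(POC)}$, come from the zero-one law of Hella, Sevenster and Tulenheimo [HST]. For the unnested logic POC[FO] on finite structures, Sevenster and Tulenheimo [ST] proved an arity hierarchy and non-closure under complement.

Infinite nesting hierarchies on finite structures are known for first-order logic [CH], and for transitive closure logic, stratified Datalog and path system logic [G, GM, ACS]. In particular, Grädel and McColm [GM] showed that positive transitive closure logic is not closed under negation. All these logics lie inside $L^\omega_{\infty\omega}$. In contrast, one partially ordered connective already defines 3-colourability, which is not in $L^\omega_{\infty\omega}$ [D].

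Haigora and Luosto [HL] proved a quantifier-rank hierarchy for arbitrary embedding-closed quantifiers over the class of all structures. Their witnesses are first-order, so they give no separation above RBD.

To my knowledge, it was not known whether the nesting hierarchy of FO(POC⁺) or FO(POC) is infinite when first-order quantifiers are not counted. Nor was it known whether these two logics differ on finite structures.

### 1.2 The main theorem

We use four letters for the *kinds* of quantifier:

| Letter | Kind |
|---|---|
| $\mathsf A$ | $\forall$ |
| $\mathsf P$ | a partially ordered connective |
| $\mathsf E$ | $\exists$ |
| $\mathsf N$ | the dual of a partially ordered connective |

Order the letters by $\mathsf A<\mathsf P$ and $\mathsf E<\mathsf N$, with no other strict relations. The dual $\bar w$ of a word $w$ is obtained by exchanging $\mathsf A\leftrightarrow\mathsf E$ and $\mathsf P\leftrightarrow\mathsf N$.

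Let $L_\varepsilon$ be the quantifier-free formulas. Let $L_{qw}$ be the closure of $L_w$ under $\wedge$, $\vee$ and all quantifiers of kind $\le q$. Thus each letter stands for a block of any length, and connectives may have any size. Define $L_w[\mathrm{FO}]$ in the same way, starting from all first-order formulas.

Replacing two adjacent comparable letters by the larger one does not change $L_w$. So it suffices to consider *reduced* words, which alternate between $\{\mathsf A,\mathsf P\}$ and $\{\mathsf E,\mathsf N\}$.

Write $w\preceq v$ if there are $i_1<\dots<i_{|w|}$ with $w_j\le v_{i_j}$ for all $j$. A *branch* of a formula is the word of quantifier kinds along a path from the root of its syntax tree to a literal.

**Theorem 1.** For every nonempty reduced word $w$ there is a sentence $\Phi_w\in L_w$ about graphs, using no connectives other than $D_{1,1}$ and its dual, with the following property. Every FO(POC) sentence equivalent to $\Phi_w$ on finite graphs has a branch $v$ with $w\preceq v$.

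Consequently, for reduced $w$ and arbitrary $v$,
$$L_w\le L_v\iff w\preceq v .$$
This equivalence holds over finite graphs, over finite structures, and over all structures.

The lower bound holds even for a much larger class of generalized quantifiers, defined in Section 2.

Let $\mathrm{BBD}_k$ consist of the BBD sentences in which each dependence atom lies in the scope of at most $k$ blocks of existential first-order quantifiers.

**Corollary 2.** On finite graphs,
$$\mathrm{RBD}=\mathrm{BBD}_0<\mathrm{BBD}_1<\mathrm{BBD}_2<\cdots,\qquad \bigcup_k\mathrm{BBD}_k=\mathrm{BBD}.$$
Some sentence of $\mathrm{BBD}_k$ is not equivalent to any FO(POC) sentence in which connectives are nested at most $k$ deep, even with unrestricted negation and first-order quantification. The other two gaps in (1) also contain infinite strict chains.

**Corollary 3.** Neither connectivity nor non-bipartiteness of finite graphs is definable in BBD. Hence, on finite graphs, BBD is not closed under complement and $\mathrm{FO(POC^+)}<\mathrm{FO(POC)}$.

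**Corollary 4.** Some property of finite graphs is definable in least fixed-point logic LFP but not in FO(POC).

LFP has a zero-one law, so the zero-one argument behind (1) cannot give Corollary 3 or 4.

**Credit for methods.** The game in Section 2 is a one-sided version of the embedding game of [HL]. Recursive substitution of a true and a false structure is the classical method of [CH, K, GM]. The passage to finite graphs adapts the stabilization arguments of [DG, HL]. The main new ingredient is the graph of Section 3. It is not bipartite, yet a bounded number of existential choices can always be absorbed into isomorphic bipartite induced subgraphs.

## 2. A game for upward and downward quantifiers

Let $K$ be a class of finite structures $(U,R_1,\dots,R_l)$ of a fixed vocabulary. Call $K$ *upward* if it contains every finite structure that receives an injective homomorphism from a member of $K$.

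The *upward quantifier* $Q_K$ is interpreted as follows. The formula $Q_K(\bar x_1\varphi_1,\dots,\bar x_l\varphi_l)$ holds in $M$ if some finite induced substructure of $(M,\varphi_1^M,\dots,\varphi_l^M)$ belongs to $K$. For finite $M$ this is the usual Lindström semantics. A *downward quantifier* is the dual of an upward one.

On finite structures, every dual connective $\widetilde D$ is an upward quantifier, because the functions $g_i$ pull back along homomorphisms.

Let $\mathcal U$ be first-order logic with all upward quantifiers, counted as kind $\mathsf N$, and all downward quantifiers, counted as kind $\mathsf P$. The symbols $\exists$ and $\forall$ keep their kinds $\mathsf E$ and $\mathsf A$. **We prove the lower bound of Theorem 1, and Corollary 4, for all of $\mathcal U$.**

Fix $m\ge1$. For graphs $M,M'$ and a word $v$, we define a set $I_v=I_v(M,M')$ of maps. The set $I_\varepsilon$ consists of all finite partial isomorphisms from $M$ to $M'$. The set $I_{qv}$ consists of those $p\in I_v$ that satisfy the condition for $q$:

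- $\mathsf E$: for every $a\in M$ there is $b\in M'$ with $p\cup\{(a,b)\}\in I_v$.
- $\mathsf A$: for every $b\in M'$ there is $a\in M$ with $p\cup\{(a,b)\}\in I_v$.
- $\mathsf N$: there is an injection $f:M\to M'$ with $p\cup f|_S\in I_v$ for all $S\subseteq M$ of size at most $m$.
- $\mathsf P$: there is an injection $g:M'\to M$ with $p\cup(g|_S)^{-1}\in I_v$ for all $S\subseteq M'$ of size at most $m$.

Three facts follow immediately by induction on $v$. Finite restrictions of isomorphisms belong to every $I_v$. Composing with an isomorphism preserves membership in $I_v$. Finally, there is a *duality*:
$$p\in I_v(M,M')\iff p^{-1}\in I_{\bar v}(M',M).$$

**Lemma 5.** Let $\varphi\in\mathcal U$ have all quantifier arities at most $m$, and let every branch of $\varphi$ be a subsequence of $v$. If $p\in I_v(M,M')$ and $\bar a$ lies in the domain of $p$, then $M\models\varphi(\bar a)$ implies $M'\models\varphi(p\bar a)$.

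*Proof.* Use induction on $\varphi$, for all $v$ and $p$. Literals, $\wedge$ and $\vee$ are immediate.

Suppose $\varphi$ begins with a quantifier of kind $q$. Write $v=v_0qv'$ at the first occurrence of $q$. Then $p\in I_{qv'}$, and the branches of the immediate subformulas $\varphi_i$ are subsequences of $v'$. The cases $\mathsf E$ and $\mathsf A$ follow directly.

For $\mathsf N$, the induction hypothesis makes $f$ an injective homomorphism from $(M,(\varphi_i(\bar a,\cdot)^M)_i)$ to $(M',(\varphi_i(p\bar a,\cdot)^{M'})_i)$. It carries a finite witness for the upward quantifier to a finite witness.

For $\mathsf P$, the map $g$ is likewise an injective homomorphism between the structures defined by the formulas $\neg\varphi_i$. So failure of $\varphi$ in $M'$ implies failure in $M$. ∎

A *two-terminal graph* has two distinguished vertices, its terminals. Its other vertices are *interior*. To *attach* it at a pair of vertices of another graph, identify its terminals with that pair and keep its interior new. Write $C\Rightarrow_v C'$ if the map matching the terminals belongs to $I_v(C,C')$.

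**Lemma 6 (gluing).** Let $M$ and $M'$ arise from one graph $G$ by attaching families $(C_i)$ and $(C_i')$, with $C_i$ and $C'_i$ attached at the same nonadjacent pair. Assume the terminals are also nonadjacent in each $C_i$ and $C_i'$. If $C_i\Rightarrow_v C_i'$ for all $i$, then $\mathrm{id}_S\in I_v(M,M')$ for every finite set $S$ contained in the union of $G$ and those $C_i$ with $C_i=C_i'$.

*Proof.* We prove a more general statement by induction on $v$. Let $p$ be a finite map of the form $\mathrm{id}_B\cup\bigcup_i p_i$. Here $B\subseteq G$, and $p_i$ maps interior vertices of $C_i$ to interior vertices of $C_i'$. Let $p_i^+$ be $p_i$ together with the terminal map. We claim that if $p_i^+\in I_v(C_i,C_i')$ for all $i$, then $p\in I_v(M,M')$.

For $v=\varepsilon$ this holds because an interior vertex of $C_i$ or $C_i'$ has no neighbours outside that graph.

For $v=qv'$, induction first gives $p\in I_{v'}$. If $q=\mathsf E$, answer a vertex of $G$ by itself, and an interior vertex of $C_i$ by the answer supplied for $p_i^+$. The induction hypothesis applies to the extended map.

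If $q=\mathsf N$, take the injections $f_i$ supplied for the maps $p_i^+$. Since $m\ge1$, each $f_i$ extends $p_i^+$. It therefore matches the terminals and maps interior to interior. So $f=\mathrm{id}_G\cup\bigcup_i f_i$ is an injection. The induction hypothesis applies to $p\cup f|_{S'}$ whenever $|S'|\le m$.

The cases $\mathsf A$ and $\mathsf P$ follow by duality. ∎

## 3. The base graphs

Fix $d\ge4$ and write $[d]=\{1,\dots,d\}$. For $1\le n\le\omega$, let $\Omega_n$ be the set of nonzero integers of absolute value at most $n$.

The graph $H(n)$ has vertex set $\Omega_n^d$, with
$$x\sim y\iff x_j\ne-y_j\text{ for at most one }j\in[d].$$
For $J\subseteq[d]$ with $|J|\ge2$, put
$$H_J^+(n)=\{x: x_j>0\text{ for all }j\in J\}.$$
Let $H_J(n)$ be the subgraph induced on $H_J^+(n)\cup-H_J^+(n)$. If $J'\subseteq J$, then $H_J(n)\subseteq H_{J'}(n)$.

**Lemma 7.**

(a) $H(n)$ is triangle-free and not bipartite. Any two of its vertices are joined by a walk of even length.

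(b) $H_J(n)$ is bipartite, with sides $H_J^+(n)$ and $-H_J^+(n)$.

(c) Let $J'\subseteq J$ with $|J'|\ge2$, and let $B\subseteq H_J(\omega)$ be finite. Some isomorphism $H_{J'}(\omega)\to H_J(\omega)$ fixes $B$ pointwise.

*Proof.* (a) Since $d\ge4$, a triangle $x,y,z$ would have a coordinate with $x_j=-y_j=z_j=-x_j$, which is impossible.

If $x$ and $y$ differ in one coordinate, then $x\sim-x\sim y$. Changing one coordinate at a time therefore gives an even walk between any two vertices. An even walk from $x$ to $-x$, followed by the edge back to $x$, is an odd closed walk.

(b) Two vertices on the same side satisfy $x_j\ne-y_j$ for all $j\in J$, so they are nonadjacent.

(c) For $j\in J\setminus J'$, choose a bijection $\beta_j$ from $\Omega_\omega$ to the positive integers that fixes $|x_j|$ for every $x\in B$. For the other $j$, let $\beta_j$ be the identity. Together these maps give a bijection $\beta:H_{J'}^+(\omega)\to H_J^+(\omega)$ that preserves Hamming distance.

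Extend it by $\beta(-x)=-\beta(x)$. For $x,y$ on the positive side, $x\sim-y$ holds exactly when their Hamming distance is at most one. So $\beta$ is an isomorphism, and it fixes $B$. ∎

We now define a pair of graphs $X_q^0(n)\subseteq X_q(n)$ for each $q\in\{\mathsf E,\mathsf N\}$. Each graph contains $n$ additional isolated vertices, called *spare* and numbered $1,2,\dots$.

- $X_{\mathsf E}(n)$ is one edge together with the spare vertices. $X_{\mathsf E}^0(n)$ consists of the spare vertices alone.
- $X_{\mathsf N}(n)$ is $H(n)$ together with the spare vertices. Let $X_J(n)$ be $H_J(n)$ together with the spare vertices, and put $X_{\mathsf N}^0(n)=X_{[d]}(n)$.

## 4. The test graphs and the sentences

Call a reduced word *existential* if it is empty or begins with $\mathsf E$ or $\mathsf N$. Every nonempty existential word has the form $w=q\bar z$, with $q\in\{\mathsf E,\mathsf N\}$ and $z$ existential.

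We define two-terminal graphs $T_w(n)$ and $F_w(n)$ for existential $w$. The graph $T_\varepsilon(n)$ consists of two nonadjacent terminals. The graph $F_\varepsilon(n)$ consists of two adjacent terminals.

Given a graph $Y$, construct $Y[z,n]$ as follows.

1. Start with the vertex set of $Y$, called the *base*, without edges.
2. Add two new nonadjacent terminals, and join each to every base vertex.
3. At each unordered pair of distinct base vertices, attach a copy of $F_z(n)$ if the pair is an edge of $Y$, and a copy of $T_z(n)$ otherwise.

For $w=q\bar z$, put
$$T_w(n)=X_q(n)[z,n],\qquad F_w(n)=X_q^0(n)[z,n].$$

In all these graphs, exchanging the terminals and fixing everything else is an automorphism. Thus the orientation of an attachment does not matter. Isomorphisms and induced-subgraph inclusions between graphs $Y$ lift canonically to the graphs $Y[z,n]$. For finite $n$, the graphs $T_w(n)$ form a chain of induced subgraphs with union $T_w(\omega)$, and likewise for $F_w$.

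For $S\subseteq Y[z,n]$, the *support* of $S$ consists of its base vertices and both attachment vertices of each attached copy whose interior meets $S$. It has size at most $2|S|$. If an isomorphism of base graphs fixes the support pointwise, its lift fixes $S$ pointwise.

For $C\in\{T_w(n),F_w(n)\}$ with $w\neq\varepsilon$, form the ordinary graph $\widehat C$ by extending each of the two terminals to a 4-clique, using three new vertices for each.

### Identifying the terminals

Give the terminals of $C$ level $0$, its base level $1$, the bases of the attached copies level $2$, and so on. Every edge joins consecutive levels or lies within the last level. The last level induces a disjoint union of base graphs, so it is triangle-free. Hence $C$ has no 4-clique, and $\widehat C$ has exactly two.

Let $\mathrm{Root}(s,t)$ be the existential formula saying that $s$ and $t$ are distinct and nonadjacent, each lies in a 4-clique, and they have a common neighbour. In $\widehat C$ it holds exactly of the two terminals, in either order.

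### The sentences

Define formulas $\psi_w(s,t,s',t')\in L_w$ recursively. Let $\psi_\varepsilon$ be $s\not\sim t$. For $w=q\bar z$, put
$$\delta(x):=\ x\sim s\wedge x\sim t\wedge x\ne s'\wedge x\ne t',$$
$$\eta(x,y):=\ \delta(x)\wedge\delta(y)\wedge x\ne y\wedge\neg\psi_z(x,y,s,t).$$

If $q=\mathsf E$, let $\psi_w:=\exists x\exists y\,\eta$.

If $q=\mathsf N$, let $\psi_w:=\widetilde D_{1,1}(\gamma_{ij})$, with rows $x$ and $y$, where
$$\gamma_{00}=\gamma_{11}=\eta,\qquad\gamma_{01}=\gamma_{10}=(x=y).$$
This says that for all $g_1,g_2$ there are $x,y$ satisfying $\gamma_{g_1(x)g_2(y)}$. When $g_1\ne g_2$, a pair with $x=y$ works. When $g_1=g_2$, a monochromatic $\eta$-edge is required. So $\psi_w$ says that the relation $\eta$ is not 2-colourable.

For nonempty existential $w$, define
$$\Phi_w:=\exists s\exists t\,\bigl(\mathrm{Root}(s,t)\wedge\psi_w(s,t,s,t)\bigr),\qquad\Phi_{\bar w}:=\neg\Phi_w .$$
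Then $\Phi_w\in L_w$ and $\Phi_{\bar w}\in L_{\bar w}$. Each of these sentences can be evaluated in polynomial time, since its connectives only test 2-colourability.

**Lemma 8.** For nonempty existential $w$ and finite $n$, the sentence $\Phi_w$ is true in $\widehat T_w(n)$ and false in $\widehat F_w(n)$.

*Proof.* Let $C$ be $T_w(n)$ or $F_w(n)$. Call each copy of some $T_z(n)$ or $F_z(n)$ in the recursive construction of $C$ a *piece*, including $C$ itself. The *address* of a piece is $(s,t,s',t')$, where $s,t$ are its terminals and $s',t'$ are the terminals of the piece immediately containing it. For $C$ itself, take $(s',t')=(s,t)$.

At the address of a piece with $z\ne\varepsilon$, the formula $\delta$ defines its base. This is clear for $C$. For any other such piece, the neighbours of $s$ are $s'$, $t'$ and the base vertices of the pieces attached at pairs containing $s$. The same holds for $t$. So the common neighbours of $s,t$ are $s'$, $t'$ and the base of the given piece.

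By induction on $|z|$, the formula $\psi_z$ holds at the addresses of $T_z$-pieces and fails at those of $F_z$-pieces. Indeed, by the induction hypothesis, $\eta$ defines the edge relation of the base graph. Now $X_{\mathsf E}(n)$ has an edge and $X^0_{\mathsf E}(n)$ has none. By Lemma 7, $X_{\mathsf N}(n)$ is not bipartite and $X^0_{\mathsf N}(n)$ is bipartite. ∎

## 5. The strategy on the infinite test graphs

For a letter $q$, let $\Gamma(q)=\{r:q\not\le r\}$. Thus
$$\Gamma(\mathsf E)=\{\mathsf A,\mathsf P\},\qquad\Gamma(\mathsf N)=\{\mathsf A,\mathsf P,\mathsf E\}.$$
For $w=w_1\cdots w_\ell$, put $Z_w=\Gamma(w_1)^*\cdots\Gamma(w_\ell)^*$. In particular, $Z_\varepsilon=\{\varepsilon\}$.

**Lemma 9.** If $w$ is reduced and $w\not\preceq v$, then $v\in Z_w$. Any finitely many words of $Z_w$ are subsequences of a single word of $Z_w$.

*Proof.* The word $w$ is nonempty. Remove the longest prefix of $v$ in $\Gamma(w_1)^*$. If nothing remains, we are done. Otherwise the remainder is $rv'$ with $w_1\le r$, so $\ell\ge2$ and $w_2\cdots w_\ell\not\preceq v'$. Since $w$ is reduced, $w_2\not\le r$. Hence $w_2\cdots w_\ell\not\preceq rv'$, and induction applies.

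For the second assertion, factor each word as in the definition of $Z_w$, and concatenate corresponding factors. ∎

**Lemma 10.** Let $w$ be nonempty and existential, let $v\in Z_w$, and let $d\ge4^{|v|+1}$. Then $T_w(\omega)\Rightarrow_vF_w(\omega)$, for every $m$.

*Proof.* We omit $\omega$ from the notation and use induction on $|w|$. Write $w=q\bar z$ and $v=uv'$, with $u\in\Gamma(q)^*$ and $v'\in Z_{\bar z}$.

If $z\ne\varepsilon$, the dual of $v'$ belongs to $Z_z$. The induction hypothesis and duality then give
$$F_z\Rightarrow_{v'}T_z.\tag{2}$$
Put $X=X_q$ and $M=X[z]=T_w$.

**Claim 1.** Let $Y$ be an induced subgraph of $X$ containing all spare vertices. Then $\mathrm{id}_S\in I_{v'}(M,Y[z])$ for every finite $S\subseteq Y[z]$.

If $z=\varepsilon$, then $v'=\varepsilon$, and the claim holds because $Y[z]$ is an induced subgraph of $M$.

Suppose $z\ne\varepsilon$. Let $Y^*$ be $Y$ with the vertices of $X\setminus Y$ added as isolated vertices. Then $Y^*[z]$ is obtained from $M$ by replacing some attached copies of $F_z$ by $T_z$. Each affected pair has a vertex outside $Y$, so no affected interior meets $S$. By (2) and Lemma 6,
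$$\mathrm{id}_S\in I_{v'}(M,Y^*[z]).$$

The graph $X$ is countable, and $Y$ has infinitely many spare vertices outside the support of $S$. Hence some isomorphism $Y^*\to Y$ fixes that support pointwise. Composing with its lift proves Claim 1.

Suppose first that $q=\mathsf E$, and take $Y=X^0_{\mathsf E}$. We show by induction on $u'\in\{\mathsf A,\mathsf P\}^*$ that $\mathrm{id}_S\in I_{u'v'}(M,Y[z])$ for all finite $S\subseteq Y[z]$. The empty word is Claim 1. For a first letter $\mathsf A$, answer each vertex by itself. For a first letter $\mathsf P$, use the inclusion $Y[z]\to M$. In both cases, every resulting map is the identity on a finite subset of $Y[z]$, so the induction hypothesis applies. Taking $u'=u$, with $S$ the set of terminals, finishes this case.

Now suppose that $q=\mathsf N$.

**Claim 2.** Let $u'\in\{\mathsf A,\mathsf P,\mathsf E\}^*$, and let $J\subseteq[d]$ satisfy $|J|\ge2\cdot4^{|u'|}$. Then $\mathrm{id}_S\in I_{u'v'}(M,X_J[z])$ for every finite $S\subseteq X_J[z]$.

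Use induction on $u'$, for all $J$ and $S$. The empty word is Claim 1. A first letter $\mathsf A$ or $\mathsf P$ is handled exactly as above.

Let $u'=\mathsf Eu''$. By induction, $\mathrm{id}_S\in I_{u''v'}(M,X_J[z])$. Let $a\in M$ be given. Its support contains at most two vertices of $H$. Their signs divide $J$ into at most four classes. Choose a class $J'$ with $|J'|\ge|J|/4$.

Each of those vertices has constant sign on $J'$. Therefore $S\cup\{a\}\subseteq X_{J'}[z]$, and induction gives
$$\mathrm{id}_{S\cup\{a\}}\in I_{u''v'}(M,X_{J'}[z]).$$
By Lemma 7(c), some isomorphism $X_{J'}\to X_J$ fixes the support of $S$ pointwise. Let $\beta$ be its lift. Composing with $\beta$ gives
$$\mathrm{id}_S\cup\{(a,\beta(a))\}\in I_{u''v'}(M,X_J[z]).$$
This proves Claim 2.

To finish, apply Claim 2 with $u'=u$, $J=[d]$ and $S$ the set of terminals. ∎

## 6. Passing to finite graphs

Fix $d$ and an existential word $w$. Let $C(n)$ denote either $T_w(n)$ for all $n$, or $F_w(n)$ for all $n$.

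**Lemma 11.** Let $k\ge1$ and $2k\le n<\omega$. For every $S\subseteq C(n)$ with $|S|\le k$, some automorphism of $C(\omega)$ fixes the terminals, maps $C(n)$ onto itself, and maps $S$ into $C(2k)$.

*Proof.* Use induction on $|w|$. The empty word is trivial.

Let $Y(n)$ be the base graph of $C(n)$. We may permute the spare vertices numbered $1,\dots,n$. In the $\mathsf N$ case we may also apply $\pm i\mapsto\pm\pi_j(i)$ in each coordinate $j$, where $\pi_j$ is a permutation of the positive integers fixing every $i>n$. These maps preserve signs and adjacency. They are therefore automorphisms of $Y(\omega)$ that preserve $Y(n)$.

The support of $S$ has at most $2k$ vertices, so such an automorphism moves it into $Y(2k)$. Apply its lift. Then apply the induction hypothesis inside each attached copy whose interior meets the image of $S$. These further automorphisms fix the terminals of their copies, so they combine to an automorphism of $C(\omega)$. ∎

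**Lemma 12.** For every $\varphi(\bar x)\in\mathcal U$ and all sufficiently large finite $n$,
$$\widehat C(n)\models\varphi(\bar a)\iff\widehat C(\omega)\models\varphi(\bar a)\qquad\text{for all }\bar a\text{ in }\widehat C(n).$$

*Proof.* The assertion holds for atoms and is preserved by Boolean operations, including negation. Since $\exists$ is an upward quantifier, it suffices to treat $\varphi=Q_K(\bar y_i\varphi_i)_i$ with $K$ upward.

By induction, for large $n$ and every parameter tuple in $\widehat C(n)$, the structure defined by the $\varphi_i$ on $\widehat C(n)$ is an induced substructure of the one defined on $\widehat C(\omega)$. This gives the implication from left to right.

For the converse, let $k=\max(1,|\bar x|)$. There are finitely many tuples $\bar b$ in $\widehat C(2k)$ with $\widehat C(\omega)\models\varphi(\bar b)$. Each has a finite witness for $Q_K$. For large $n\ge 2k$, all these witnesses lie in $\widehat C(n)$, so $\widehat C(n)\models\varphi(\bar b)$ for all these tuples.

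By Lemma 11, any tuple $\bar a$ in $\widehat C(n)$ can be moved into $\widehat C(2k)$ by an automorphism of $\widehat C(\omega)$ that restricts to an automorphism of $\widehat C(n)$. The converse follows. ∎

**Proposition 13.** Let $w$ be nonempty and existential. Let $\chi\in\mathcal U$ be a sentence with no branch $v$ satisfying $w\preceq v$. Then there are $d\ge4$ and a finite $n\ge2$ such that
$$\widehat T_w(n)\models\chi\ \Longrightarrow\ \widehat F_w(n)\models\chi .$$

*Proof.* By Lemma 9, all branches of $\chi$ are subsequences of one word $v\in Z_w$. Let $m$ bound the quantifier arities in $\chi$, and put $d=4^{|v|+1}$.

Apply Lemma 10, and then Lemma 6 with $G$ the disjoint union of two 4-cliques. The empty map belongs to $I_v(\widehat T_w(\omega),\widehat F_w(\omega))$. Lemma 5 gives the required implication for $n=\omega$. Lemma 12 transfers it to all large finite $n$. ∎

**Proof of Theorem 1.** For existential $w$, the assertion about branches follows from Lemma 8 and Proposition 13. For the other reduced words it follows by negation, which dualizes every branch.

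If $w\preceq v$, then $L_w\subseteq L_v$ syntactically. Conversely, suppose $w$ is nonempty and $L_w\le L_v$ on finite graphs. Then some sentence of $L_v$ has a branch $u$ with $w\preceq u$. We can write $u=u^{(1)}\cdots u^{(|v|)}$, where every letter of $u^{(i)}$ is at most $v_i$. Consecutive letters of the reduced word $w$ have no common upper bound, so they are matched in different factors. Hence $w\preceq v$. ∎

## 7. Consequences for Boolean dependence logic

BD has first-order literals, Boolean literals $\alpha$ and $\neg\alpha$, and atoms $\mathrm{dep}(\bar x,\alpha)$. Formulas are built with $\wedge$, $\vee$, $\forall x$, $\exists x$ and $\exists\alpha$.

Formulas are evaluated on *teams*, that is, sets of assignments. A literal must hold under every assignment. The atom $\mathrm{dep}(\bar x,\alpha)$ says that assignments agreeing on $\bar x$ agree on $\alpha$. A conjunction requires both conjuncts, and a disjunction splits the team into two parts. A universal quantifier extends each assignment by all values. An existential quantifier extends each assignment by a chosen value. Sentences are evaluated on $\{\emptyset\}$.

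As in the variable normal form of [EHLV], no variable is quantified twice. The fragments are as follows.

- **∀-BD:** there are no existential first-order quantifiers.
- **RBD:** no dependence atom lies in the scope of an existential first-order quantifier.
- **BBD:** every dependence atom in the scope of $\exists y$ has among its arguments $y$ and all first-order variables quantified above $\exists y$.
- **$\mathrm{BBD}_k$:** in addition, every dependence atom lies in the scope of at most $k$ maximal blocks $\exists y_1\cdots\exists y_r$.

The convention on variables matters. With requantification, $\forall\bar y\,\mathrm{dep}(\bar x\bar y,\alpha)$ would simulate $\mathrm{dep}(\bar x,\alpha)$ and evade the BBD restriction.

The next proposition refines the equivalences in (1) level by level. Its translations follow the ideas of [EHLV, HST].

**Proposition 14.** $\forall\text{-BD}\equiv L_{\mathsf P}$, and $\mathrm{BBD}_k\equiv L_{(\mathsf{PE})^k\mathsf P}[\mathrm{FO}]$ for every $k\ge0$.

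*Proof.* For a BD formula $\varphi$, obtain $\varphi^\circ$ by replacing each occurrence of $\mathrm{dep}(\bar x,\alpha)$ by $\alpha\leftrightarrow R(\bar x)$, with a new symbol $R$ for each occurrence. A team satisfies $\varphi$ if and only if some interpretation of the new symbols makes $\varphi^\circ$ classically true under all its assignments.

This follows by induction on $\varphi$. Atoms and quantifiers are immediate. For $\wedge$ and $\vee$, the two subformulas use disjoint sets of new symbols. For $\vee$, split the team according to which disjunct holds. In particular, a sentence $\varphi$ is equivalent to $\exists\bar R\,\varphi^\circ$.

A quantifier $\exists R$ commutes with existential Boolean and second-order quantifiers. It can also be moved into the conjunct or disjunct containing its only occurrence. Moreover,
$$\exists R\ Qy\ \theta(R(y,\cdot))\ \equiv\ Qy\ \exists R'\ \theta(R')\qquad(Q\in\{\forall,\exists\}).\tag{3}$$

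*From $\mathrm{BBD}_k$ to connectives.* The BBD restriction and (3) allow us to move each $\exists R$ to just after the innermost existential first-order block above its atom. If there is no such block, leave it in front. Then expand each Boolean quantifier into a disjunction.

The result has the form $\exists\bar R\,\theta$. Here $\theta$ is built by $\wedge,\vee,\forall$ from $\bar R$-literals and from formulas not containing $\bar R$. Each of the latter is first-order or, when $k>0$, has the form $\exists\bar y\,\chi$, where $\chi$ has the same shape for $k-1$. By induction on $k$, replace each such $\chi$ by a formula of $L_{(\mathsf{PE})^{k-1}\mathsf P}[\mathrm{FO}]$.

After renaming bound variables and pulling out universal quantifiers, we have $\exists\bar R\,\forall\bar x\,\theta_0$. The formula $\theta_0$ is a positive Boolean combination of $\bar R$-literals and the formulas just described. List its $\bar R$-atoms as $R_{i_1}(\bar u_1),\dots,R_{i_l}(\bar u_l)$.

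Take fresh tuples $\bar t_j$ with $|\bar t_j|=|\bar u_j|$. Apply the connective with rows $\bar x,\bar t_1,\dots,\bar t_l$ to
$$\gamma_{b_0b_1\dots b_l}:=\Bigl(\bigwedge_{i_j=i_h,\ b_j\ne b_h}\bar t_j\ne\bar t_h\Bigr)\wedge\Bigl(\theta_0[b_1,\dots,b_l]\vee\bigvee_j\bar t_j\ne\bar u_j\Bigr).$$
Here $\theta_0[b_1,\dots,b_l]$ replaces the $j$th atom by the truth value $b_j$. The first conjunct forces rows belonging to the same relation symbol to use the same function. The second says that the resulting relations satisfy $\forall\bar x\,\theta_0$. An empty row amounts to a disjunction and can be removed. We obtain an equivalent formula of $L_{(\mathsf{PE})^k\mathsf P}[\mathrm{FO}]$.

*From connectives to $\mathrm{BBD}_k$.* Rename bound variables apart. In each of the $k$ layers of kind $\mathsf E$, pull the existential quantifiers into one block. Replace each connective $D(\varphi_b)_b$ by
$$\forall\bar x_1\cdots\forall\bar x_l\,\exists\alpha_1\cdots\exists\alpha_l\Bigl(\bigwedge_i\mathrm{dep}(\bar y\bar x_i,\alpha_i)\wedge\bigvee_b(\bar\alpha=b\wedge\varphi_b)\Bigr),$$
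where $\bar y$ lists all first-order variables quantified above it. The result belongs to $\mathrm{BBD}_k$. To see that it is equivalent, pass to $\exists\bar R\,\varphi^\circ$ and use (3) to move each $\exists R$ to the position of its connective. This recovers the definition of that connective.

For ∀-BD, the same two translations work with $k=0$ and with quantifier-free formulas in place of first-order ones. ∎

**Proof of Corollary 2.** Put $w=(\mathsf{PE})^k\mathsf P$. By Proposition 14, $\Phi_w$ is expressible in $\mathrm{BBD}_k$. By Theorem 1, every equivalent FO(POC) sentence has at least $k+1$ nested connectives, and $\Phi_w$ needs a branch $v$ with $w\preceq v$.

For $k\ge1$, every sentence of $\mathrm{BBD}_{k-1}$ is equivalent to one in $L_{(\mathsf{PE})^{k-1}\mathsf P(\mathsf{EA})^j}$ for some $j$. The indexing word contains only $k$ letters $\mathsf P$. So Theorem 1 gives $\mathrm{BBD}_{k-1}<\mathrm{BBD}_k$.

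For the first gap in (1), Theorem 1 gives the strict chain
$$L_{\mathsf P}<L_{\mathsf{PEA}}<L_{\mathsf{PEAEA}}<\cdots .$$
It starts at ∀-BD, and its union is $L_{\mathsf P}[\mathrm{FO}]\equiv\mathrm{RBD}$.

For the last gap, let $\mathcal B_k$ be the class of properties of finite graphs definable both in BD and by an FO(POC) sentence with at most $k$ letters $\mathsf N$ on each branch. Then $\mathcal B_0$ is the class defined by BBD. By $\mathrm{BD}\equiv\mathrm{ESO}$ [EHLV] and Fagin's theorem that ESO captures NP, BD defines every polynomial-time property. Hence $\Phi_{(\mathsf{NA})^k\mathsf N}$ defines a property in $\mathcal B_{k+1}$. By Theorem 1, that property is not in $\mathcal B_k$. ∎

**Proof of Corollary 3.** By Proposition 14, $\mathrm{BBD}\equiv\mathrm{FO(POC^+)}$. This logic is closed under substituting first-order formulas for atoms. It is also closed under relativization to a nonempty first-order definable set. To relativize a connective, add to each $\varphi_b$ the disjunct that some row variable lies outside the set.

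Consider the common neighbours of the root pair that are adjacent to another such common neighbour. This set is first-order definable. It induces $H(n)$ in $\widehat T_{\mathsf N}(n)$ and $H_{[d]}(n)$ in $\widehat F_{\mathsf N}(n)$.

By Lemma 7, the first of these graphs is not bipartite and the second is. Now define a new adjacency relation on each, joining distinct vertices that have a common neighbour in that graph. By Lemma 7 again, the first graph becomes connected and the second becomes disconnected.

A BBD definition of non-bipartiteness or connectivity would therefore give an FO(POC⁺) sentence true in $\widehat T_{\mathsf N}(n)$ and false in $\widehat F_{\mathsf N}(n)$, for all $d\ge4$ and all finite $n$. No branch of this sentence contains $\mathsf N$, contradicting Proposition 13.

Bipartiteness is definable by a single $D_{1,1}$, as in Section 4. The remaining assertions follow. ∎

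**Proof of Corollary 4.** Consider the following two-player game on a graph. Positions are quadruples of vertices. From $(s,t,s',t')$ one may move to $(x,y,s,t)$ whenever $x\ne y$ and both satisfy $\delta$. At a position with no move, the player to move wins exactly when $s\not\sim t$.

The moves and the terminal condition are first-order definable. So the positions from which the player to move can force a win are LFP-definable, by the usual induction. Let $\Psi$ be the LFP sentence saying that $(s,t,s,t)$ is such a position for some pair satisfying $\mathrm{Root}$.

Let $w=\mathsf{EAEA}\cdots$ be a nonempty finite word, and let $2\le n<\omega$. In the test graphs for $w$, the address of a piece indexed by $z\neq\varepsilon$ has a move. Its moves lead exactly to the addresses of its immediate subpieces. The address of a piece indexed by $\varepsilon$ has no move, because two distinct vertices of $X_{\mathsf E}(n)$ have no common neighbour there.

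By induction, the address of a piece indexed by $z$ is winning exactly when $\psi_z$ holds at it. Hence $\Psi$ is true in $\widehat T_w(n)$ and false in $\widehat F_w(n)$.

Given any sentence $\chi\in\mathcal U$, choose $w$ longer than every branch of $\chi$. By Proposition 13, $\chi$ is not equivalent to $\Psi$ on finite graphs. ∎

**Remark.** The absence of a built-in order is necessary for the hierarchy $(\mathrm{BBD}_k)$. On linearly ordered finite structures, POC[FO] already captures NP [ST], so all levels from RBD to BD coincide there.

## References

[ACS] A. A. Arratia-Quesada, S. R. Chauhan, I. A. Stewart. Hierarchies in classes of program schemes. *J. Logic Comput.* 9 (1999).

[BG] A. Blass, Y. Gurevich. Henkin quantifiers and complete problems. *Ann. Pure Appl. Logic* 32 (1986).

[CH] A. Chandra, D. Harel. Structure and complexity of relational queries. *J. Comput. System Sci.* 25 (1982).

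[D] A. Dawar. A restricted second order logic for finite structures. *Inform. and Comput.* 143 (1998).

[DG] A. Dawar, E. Grädel. Properties of almost all graphs and generalized quantifiers. *Fund. Inform.* 98 (2010).

[EHLV] J. Ebbing, L. Hella, P. Lohmann, J. Virtema. Boolean dependence logic and partially-ordered connectives. arXiv:1406.7132.

[G] E. Grädel. On transitive closure logic. *CSL 1991*, LNCS 626.

[GM] E. Grädel, G. McColm. Hierarchies in transitive closure logic, stratified Datalog and infinitary logic. *Ann. Pure Appl. Logic* 77 (1996).

[HL] J. Haigora, K. Luosto. On logics extended with embedding-closed quantifiers. arXiv:1401.6682.

[HST] L. Hella, M. Sevenster, T. Tulenheimo. Partially ordered connectives and monadic monotone strict NP. *J. Logic Lang. Inform.* 17 (2008).

[K] Ph. G. Kolaitis. The expressive power of stratified logic programs. *Inform. and Comput.* 90 (1991).

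[ST] M. Sevenster, T. Tulenheimo. Finite model theory for partially ordered connectives. ILLC report PP-2006-53 (2006).

[SV] G. Sandu, J. Väänänen. Partially ordered connectives. *Z. Math. Logik Grundlag. Math.* 38 (1992).
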